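\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{ruled}{\par\medskip\noindent\rule{\textwidth}{.5pt}\begin{algorithm}}{\end{algorithm}\vspace{-.1in}\noindent\rule{\textwidth}{.5pt}\par\medskip}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\grp}{\mathrm{grp}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\len}{\mathrm{len}}

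\title{Differentially Private Histograms of Optimal Size\\ in Strict Linear Time with Constant-Time Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the release of a histogram of $n$ rows over a large universe $\cX$ with pure $\eps$-differential privacy, on a discrete machine and with a strict bound on running time. Balcer and Vadhan matched the per-query and simultaneous error of the Laplace Mechanism up to constant factors, with a data structure that takes time $\tilde O((n/\eps)\log|\cX|)$ to build and to query. Later work reduced the size to $O(n\log|\cX|)$ bits and the expected query time to $O(\log\log|\cX|)$.

We attain the same privacy and accuracy with $O(\eps n)$ bits plus a constant number of machine words. On a word RAM, the data structure is built in strict time $O(n)$ and answers each query in worst-case time $O(1)$. When $|\cX|>\eps n$, the number of words is optimal even without privacy. The leading constant of the per-query error can be made arbitrarily close to that of the Laplace Mechanism. When $\eps n\ge\log^3|\cX|$, so can that of the simultaneous error.

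The main tool is a way to store noisy counts in a randomized data structure whose construction may fail. If failure is monotone in the number of bits stored for each bin, it does not harm pure differential privacy.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{histogram} of a dataset $D\in\cX^n$ records, for each $x\in\cX$, the number $c_x$ of rows equal to $x$. The Laplace Mechanism \cite{DMNS} makes it $(\eps,0)$-differentially private by adding noise of scale $2/\eps$ to every count. With probability $1-\beta$ this gives:
\begin{description}
\item[Per-Query Error:] a given count is within $(2/\eps)\ln(1/\beta)$ of the truth.
\item[Simultaneous Error:] all counts are within $(2/\eps)\ln(|\cX|/\beta)$ of the truth.
\end{description}
Up to constant factors, neither bound can be improved in the range where it is nontrivial (see \cite[Section 7]{BV}). But the mechanism uses real arithmetic, and its output is exponentially long in the bit length $\log|\cX|$ of a row.

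Balcer and Vadhan \cite{BV} asked for the same guarantees from a discrete algorithm whose running time is polynomial on every execution. They gave a sparse histogram with optimal simultaneous error in time nearly quadratic in $n$. Kerschbaum, Lee and Wu \cite{KLW} have since reduced this to strict time $O(n)$. Sparse histograms, however, must have per-query error $\Omega(\log|\cX|/\eps)$ over large universes \cite{BV}. To match both bounds, Balcer and Vadhan release a compact description of a dense histogram, namely a random polynomial of degree $n$ conditioned on its values at the nonempty bins \cite[Theorems 1.6 and 8.6]{BV}. Its per-query error is $\lceil(5/\eps)\ln(2/\beta)\rceil$. Building it and evaluating one count each take time $\tilde O((n/\eps)\log|\cX|)$.

Aum\"uller, Lebeda and Pagh \cite{ALP} obtained $O(n\log|\cX|)$ bits and evaluation time $O(\log|\cX|)$. Lolck and Pagh \cite{LP} improved the evaluation time to $O(\log\log|\cX|)$ in expectation. That size is the cost of listing the nonempty bins, which is the right benchmark for sparse vectors whose entries may all be large. In a histogram the entries sum to $n$, and we show that far less space is enough.

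\begin{theorem}[Optimal Compact Histograms, informal statement of Thm.~\ref{thm:main}]\label{thm:intro}
For every finite $\cX$, $n$ and $\eps\in(0,1]$, there is an $(\eps,0)$-differentially private histogram algorithm with:
\begin{itemize}[itemsep=0pt]
\item Per-query error $O(\log(2/\beta)/\eps)$ and simultaneous error $O(\log(2|\cX|/\beta)/\eps)$.
\item Output length $O(\eps n)$ bits plus $O(1)$ words.
\item Strict running time $O(n)$.
\item Worst-case time $O(1)$ to evaluate a count.
\end{itemize}
Moreover, for any constant $\eta>0$ and $\beta\ge 1/\mathrm{poly}(\eps n)$, the per-query error can be made $\lceil\frac{2+\eta}{\eps}\ln\frac{1+\eta}{\beta}\rceil$.
\end{theorem}

As in \cite{ALP,KLW}, a machine word has $w$ bits and can hold a row. The error bounds hold for all $\beta\ge2^{-O(w)}$, and no relation among $n$, $\eps$ and $|\cX|$ is assumed. All hash functions are counted in the output length. The exact counts are computed by direct addressing; with working memory limited to $O(n)$ words, that one step costs a sort (Section~\ref{ssec:model}). A standard encoding argument (Theorem~\ref{thm:lower}) shows that $\Omega(\eps n)$ bits are necessary when $|\cX|>\eps n$.

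\begin{figure}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccc}
 & Per-Query Error & Size in Bits & Strict Running Time & Evaluation Time\\ \hline
\cite{BV} & $O(1/\eps)$ & $\tilde O(\frac n\eps\log|\cX|)$ & $\tilde O(\frac n\eps\log|\cX|)$ & $\tilde O(\frac n\eps\log|\cX|)$\\
\cite{ALP} & $O(1/\eps)$ & $O(n\log|\cX|)$ & -- & $O(\log|\cX|)$\\
\cite{LP} & $O(1/\eps)$ & $O(n\log|\cX|)$ & -- & $O(\log\log|\cX|)$ expected\\
\cite{KLW} & $O(\log|\cX|/\eps)$ & $O(n\log|\cX|)$ & $O(n)$ & (sparse list)\\
Thm.~\ref{thm:intro} & $O(1/\eps)$ & $O(\eps n+\log|\cX|)$ & $O(n)$ & $O(1)$
\end{tabular}
\caption{$(\eps,0)$-differentially private histograms with simultaneous error $O(\log|\cX|/\eps)$, for $\log|\cX|\le n\le|\cX|$ and $\eps\ge1/n$. A dash means that the cited theorem gives no such bound. The times of \cite{BV} are for shorter words; see Section~\ref{ssec:model}.}
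\end{figure}

Once $\eps n$ exceeds a power of $\log|\cX|$, we match the leading constants of both error bounds.

\begin{theorem}[Matching the Laplace Constants, informal statement of Thm.~\ref{thm:sharp}]\label{thm:introsharp}
If $\eps n\ge\log^3|\cX|$, then the privacy, size and time bounds of Theorem~\ref{thm:intro} can be attained with
\[
\text{per-query error }\left\lceil\frac{2+\eta}{\eps}\ln\frac{1+\eta}{\beta}\right\rceil
\quad\text{and simultaneous error }\left\lceil\frac{2+\eta}{\eps}\ln\frac{(1+\eta)|\cX|}{\beta}\right\rceil
\]
for $\eta=O((\eps n)^{-1/3})$ and all $\beta\ge1/\mathrm{poly}(\eps n)$.
\end{theorem}

Like \cite{BV}, we release a hash function that assigns a string $u_x$ to each bin, and we read $u_x$ as the coins of a noise sampler for the count $0$. Empty bins then need no attention. For a nonempty bin, \cite{BV} fixes the entire noisy count. We fix only a random \emph{prefix} of $u_x$, of expected length $O(\eps c_x)$. These prefixes impose $O(\eps n)$ linear equations over $\mathbb F_2$ on the description of the hash function. Sparse equations make evaluation and solving fast, but the solver may then fail, with a probability that depends on the data. Section~\ref{sec:framework} shows that pure privacy survives this failure when the prefixes are chosen correctly. This gives Theorem~\ref{thm:introsharp}. For Theorem~\ref{thm:intro} we add a second structure that controls the far tail of the error. It names each heavy bin by a fingerprint whose length grows with its noisy count.

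The closest earlier techniques concern randomized response. Patel, Persiano, Seo and Yeo \cite{PPSY} represent a private \emph{set} by subsampling it and releasing a random solution of a linear system, assuming fully random hash functions. They charge the solver's failure probability to the privacy parameter $\delta$, and their pure variant has linear query time. Hillebrand, Suppakitpaisarn and Shibuya \cite{HSS} compress randomized response on a $k$-sparse vector to $O(\eps k)$ bits with constant-time access. Their size and construction time are bounded in expectation, they rely on shared randomness that is not counted, and they lose a factor of more than $2$ in $\eps$.

We also borrow several ideas from outside privacy. Our prefixes come from the dyadic decomposition of Li and El Gamal \cite{LE}, applied to a likelihood ratio. Storing values of varying lengths in a linear system is the subject of compressed static functions \cite{HKP,GOV}. We solve the system by peeling \cite{MWHC}, and we simulate random hashing by the split-and-share method \cite{DR}.

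\section{Preliminaries}\label{sec:pre}

Logarithms are base $2$ unless written $\ln$. For strings, $\sigma\preceq u$ means that $\sigma$ is a prefix of $u$, and $u|_\ell$ denotes the first $\ell$ bits of $u$. We write $a=e^{\pm\kappa}b$ for $e^{-\kappa}b\le a\le e^{\kappa}b$.

\subsection{Differential Privacy and Histograms}

Two datasets in $\cX^n$ are \textbf{neighbors} if one is obtained from the other by replacing a row. An algorithm $\cM$ with finite range is \textbf{$(\eps,0)$-differentially private} \cite{DMNS} if $\Pr[\cM(D)=o]\le e^\eps\Pr[\cM(D')=o]$ for all neighbors $D,D'$ and all outputs $o$. Privacy is preserved by post-processing, and privacy parameters add when independent algorithms are run together.

The output of a histogram algorithm is a string that determines a count $h_x\in\{0,\dots,n\}$ for each $x\in\cX$. The algorithm has \textbf{$(a,\beta)$-per-query accuracy} if $\Pr[|h_x-c_x|>a]\le\beta$ for all $D$ and $x$. It has \textbf{$(a,\beta)$-simultaneous accuracy} if $\Pr[\max_x|h_x-c_x|>a]\le\beta$ for all $D$.

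Call a sequence $f_0,f_1,\dots$ of nonnegative functions on a common domain \textbf{$\theta$-smooth} if $f_k\le e^\theta f_{k'}$ pointwise whenever $|k-k'|=1$. The \textbf{random rounding} of a real number $y$ is the random element of $\{\lfloor y\rfloor,\lceil y\rceil\}$ with mean $y$. Following \cite{ALP}, we use it to rescale counts.

\begin{lemma}\label{lem:round}
Let $(f_k)$ be $\theta$-smooth and let $g$ be a positive integer. Put $\bar f_c=\E f_k$, where $k$ is the random rounding of $c/g$. Then $(\bar f_c)$ is $\ln(1+(e^\theta-1)/g)$-smooth.
\end{lemma}
\begin{proof}
Let $k=\lfloor c/g\rfloor$. Both $\bar f_c$ and $\bar f_{c+1}$ are at least $\min\{f_k,f_{k+1}\}$. They differ by $|f_{k+1}-f_k|/g\le(e^\theta-1)\min\{f_k,f_{k+1}\}/g$.
\end{proof}

\subsection{Model of Computation}\label{ssec:model}

We use a word RAM with word size $w=\Theta(\log(2n|\cX|/(\eps\eta\beta_0)))$. Here $\beta_0$ is the smallest failure probability of interest and $\eta$ is the slack in the leading constant. All parameters are rationals of $O(w)$ bits, and $\cX$ is an initial segment of the integers. Memory access, integer arithmetic, shifts and Boolean operations take unit time. The leading one of a number can be located in constant time \cite{FW}. As in \cite{BV}, an oracle returns a uniformly random integer from a given range. Our ranges have $O(w)$ bits. Every time bound holds on every execution, so executions and outputs can be padded to fixed lengths.

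Our algorithms start from the list of nonzero counts. This list is computed deterministically in time $O(n)$ with a lazily initialized array indexed by $\cX$, of which at most $n$ cells are touched. If only $O(n)$ addresses may be used, one can instead sort the rows in deterministic time $O(n\log\log n)$ \cite{Han}, or $O(n)$ when $|\cX|\le\mathrm{poly}(n)$. No other step needs an array indexed by $\cX$.

In \cite{BV} words have only $O(\log n+\log\log|\cX|)$ bits. Each of our operations costs $\tilde O(w)$ there, so Theorem~\ref{thm:intro} gives strict running time $\tilde O(nw)$ and evaluation time $\tilde O(w)$ in that model.

\subsection{Hashing}

\begin{lemma}[\cite{D96}]\label{lem:hash}
For constant $d$ and $a,b=O(w)$, there is a $d$-wise independent family of functions $\zo^a\to\zo^b$, with uniform values, whose members are described by $O(a+b)$ bits and can be sampled and evaluated in time $O(1)$.
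\end{lemma}
\begin{proof}
Evaluate a uniformly random polynomial of degree less than $d$ modulo $2^{b+ad^2}$, and keep the top $b$ bits. The vector of values at $d$ distinct points is uniform on the image of their Vandermonde matrix. This subgroup contains the determinant times any vector. The largest power of two dividing the determinant is at most $2^{ad^2}$, so the subgroup contains $2^{ad^2}$ times any vector. Hence the top bits are invariant under all translations, and so are jointly uniform.
\end{proof}

\begin{lemma}[\cite{BR}]\label{lem:BR}
Let $d\ge4$ be even, and let $Y$ be a sum of $d$-wise independent variables in $[0,1]$ with $\E Y=\mu$. Then $\Pr[|Y-\mu|\ge t]\le8((d\mu+d^2)/t^2)^{d/2}$ for all $t>0$.
\end{lemma}

\section{A General Framework for Constructions That May Fail}\label{sec:framework}

We first describe what is stored for one bin.

\begin{definition}
A \textbf{prefix sampler} of depth $L$ is a sequence $\pi_0,\dots,\pi_n$ of distributions on binary strings of length at most $L$, where $\pi_0$ is concentrated on the empty string. Its \textbf{profile} is
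\[
m_c(\sigma)=\sum_{\rho\preceq\sigma}2^{|\rho|}\pi_c(\rho)\qquad(|\sigma|\le L).
\]
The sampler is \textbf{$\eps_0$-private} if $(m_c)$ is $\eps_0$-smooth. We write $U_c$ for a sample from $\pi_c$ extended to length $L$ by uniform bits.
\end{definition}

Note that $\Pr[U_c=u]=2^{-L}m_c(u)$. So smoothness on strings of length $L$ is the usual privacy of $U_c$. Smoothness on shorter strings is what will let us tolerate failure.

\begin{definition}
A \textbf{store} consists of a random key $H$, a bit table $T$ of fixed length $|T|$, strings $u_x=u_x(H,T)\in\zo^L$ for $x\in\cX$, and a set $\Good(H)\subseteq\{0,\dots,L\}^\cX$ for each $H$, such that:
\begin{itemize}[itemsep=0pt]
\item $\Good(H)$ is closed under decreasing a coordinate.
\item For fixed $H$ and $\ell\in\Good(H)$, the strings $(u_x|_{\ell_x})_{x\in\cX}$ are jointly uniform when $T$ is uniform.
\end{itemize}
\end{definition}

\begin{ruled}
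${\tt Attempt}(c)$ for a vector $c$ of counts with $\sum_xc_x\le n$
\begin{enumerate}[itemsep=0pt]
\item Draw $H$, and independently draw $\sigma_x\sim\pi_{c_x}$ for every $x$. (Empty bins need no work.)
\item If $(|\sigma_x|)_{x\in\cX}\notin\Good(H)$, fail.
\item Return $(H,T)$, with $T$ uniform subject to $\sigma_x\preceq u_x(H,T)$ for all $x$.
\end{enumerate}
\end{ruled}

Let $\nu_c(H,T)$ be the probability that ${\tt Attempt}(c)$ returns $(H,T)$, and let $p(c)$ be the probability that it fails. Call ${\tt Attempt}$ \textbf{$\delta$-reliable} if, for all $c$, it fails with probability at most $\delta$ even when the length of any one $\sigma_x$ is replaced by any fixed value in $\{0,\dots,L\}$.

\begin{lemma}\label{lem:monotone}
Suppose that the sampler is $\eps_0$-private, and let $\|c-c'\|_1=1$. Then:
\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item $\nu_c\le e^{\eps_0}\nu_{c'}$ pointwise.
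\item If ${\tt Attempt}$ is $\delta$-reliable, then $|p(c)-p(c')|\le(e^{\eps_0}-1)\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of {\it i}]
If the lengths $\ell$ are good, exactly $2^{|T|-\sum_y\ell_y}$ tables agree with the prefixes. Therefore
\[
\nu_c(H,T)=\Pr[H]\cdot2^{-|T|}\sum_{\ell\in\Good(H)}\ \prod_{y\in\cX}2^{\ell_y}\pi_{c_y}(u_y|_{\ell_y}).
\]
Let $x$ be the coordinate where $c$ and $c'$ differ, and fix $\ell_y$ for all $y\ne x$. The set of $\ell_x$ that make $\ell$ good is either empty or of the form $\{0,\dots,t\}$, and it does not depend on $c$. So summing the factor for $x$ over this set gives either $0$ or $m_{c_x}(u_x|_t)$. Thus $\nu_c(H,T)$ is a nonnegative combination of values of $m_{c_x}$, with coefficients that do not depend on $c_x$. Smoothness of the profile gives the claim.
\end{proof}
\begin{proof}[Proof of {\it ii}]
Let $z_t$ be the success probability when $|\sigma_x|$ is replaced by $t$. It is the same for $c$ and $c'$, and $1\ge z_0\ge\dots\ge z_L\ge1-\delta$. Summation by parts gives
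\[
1-p(c)=z_L+\sum_{t<L}(z_t-z_{t+1})\Pr[|\sigma_x|\le t].
\]
Now $\Pr[|\sigma_x|\le t]=2^{-t}\sum_{|\sigma|=t}m_{c_x}(\sigma)$. Passing to $c'$ changes this probability by a factor of at most $e^{\eps_0}$, and hence by at most $e^{\eps_0}-1$. Finally, $z_0-z_L\le\delta$.
\end{proof}

It remains to hide the event of failure. In the spirit of \cite[Lemma 3.2]{BV}, we sometimes fail on purpose.

\begin{ruled}
${\tt Repeat}_{\delta,\gamma}(D)$ for $D\in\cX^n$, where $\delta\le1/8$ and $\gamma\le1/2$
\begin{enumerate}[itemsep=0pt]
\item With probability $\gamma$, release $\bot$ and stop.
\item Run ${\tt Attempt}(c(D))$ independently $R=\lceil\log(2/\gamma)/\log(1/(2\delta))\rceil$ times.
\item Release the first successful output, or $\bot$ if there is none.
\end{enumerate}
\end{ruled}

\begin{lemma}\label{lem:repeat}
Suppose that the sampler is $\eps_0$-private with $\eps_0\le1/2$, and that ${\tt Attempt}$ is $\delta$-reliable. Then:
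\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item ${\tt Repeat}_{\delta,\gamma}$ is $(2\eps_0(1+2\delta),0)$-differentially private.
\item It releases $\bot$ with probability at most $2\gamma$, and $(H,T)$ with probability at most $\nu_{c(D)}(H,T)/(1-\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c=c(D)$, $p=p(c)\le\delta$ and $F(p)=\sum_{i<R}p^i$. The output is $(H,T)$ with probability $(1-\gamma)F(p)\nu_c(H,T)$, and $\bot$ with probability $\gamma+(1-\gamma)p^R$. Also $2R\delta^R\le2(2\delta)^R\le\gamma$. Part {\it ii} follows.

We pass to a neighboring dataset by decreasing one count and then increasing another. By Lemma~\ref{lem:monotone}, $\nu_c$ changes by a factor of at most $e^{2\eps_0}$, and $p$ changes by at most $2(e^{\eps_0}-1)\delta\le3\eps_0\delta$. On $[0,\delta]$ we have $0\le(\ln F)'\le(1-\delta)^{-2}\le4/3$, so $F(p)$ changes by a factor of at most $e^{4\eps_0\delta}$. The probability of $\bot$ is at least $\gamma$ and changes by at most $3\eps_0R\delta^R\le2\eps_0\gamma$. This proves Part {\it i}.
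\end{proof}

\section{Counting Queries}\label{sec:count}

We now express a finite version of the Geometric Mechanism \cite{GRS} as a prefix sampler with short prefixes.

\begin{theorem}\label{thm:sampler}
Let $\eps_0,\zeta,\xi\in(0,1/2]$. There is a prefix sampler $\pi$ of depth $L=O(\log((2+\eps_0n)/(\zeta\xi)))$, with $2^{-L}\le\xi$, and a function $\val:\zo^L\to\{0,\dots,n\}$ such that:
\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item $\pi$ is $\eps_0$-private.
\item $\Pr[|\val(U_c)-c|>a]\le e^{2\zeta}e^{-(1-\zeta)\eps_0a}+\xi$ for all $c$ and all integers $a\ge0$.
\item A sample from $\pi_c$ has expected length at most $17\eps_0c$.
\item After preprocessing in time $O(L/\zeta)$, a sample $\sigma$ is drawn in time $O(1+|\sigma|)$, and $\val$ is evaluated in time $O(1)$ from $O(L^2/\zeta+w)$ stored bits.
\end{enumerate}
\end{theorem}

\subsection{The Noise Distribution}

We measure counts in units of $g=\max\{1,\lfloor\zeta/\eps_0\rfloor\}$. Then $\zeta/2\le g\eps_0\le1/2$, and $g\eps_0\le\zeta$ if $g\ge2$. Let $n'=\lceil n/g\rceil\le1+2\eps_0n/\zeta$ and $\kappa=\zeta^2/100$. Choose a dyadic rational $\alpha=e^{-\theta}$ with $O(\log(1/\zeta))$ bits, and an integer $\tau\ge1$, such that
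\[
(1-\zeta)g\eps_0\le\theta\le(1-\tfrac34\zeta)g\eps_0
\qquad\text{and}\qquad
\frac{\xi}{8n'}\le\alpha^\tau\le\frac{\xi}{2n'}.
\]
In particular $\zeta/4\le\theta\le1/2$. Let $V=\{-\tau,\dots,n'+\tau\}$ and $d(z)=\min\{|z|,\tau\}$. For $0\le k\le n'$, define a distribution on $V$ by
\[
q_k(z)=\alpha^{d(z-k)}/W,\qquad W=\sum_{|i|\le\tau}\alpha^{|i|}+n'\alpha^\tau.
\]
The window $[k-\tau,k+\tau]$ lies in $V$, so $q_k$ is the cyclic shift of $q_0$ by $k$ within $V$.

Let $L=\lceil\log(64|V|^2n'/(\kappa\xi))\rceil$. This is as claimed in the theorem, and $\tau=O(L/\zeta)$. View $\zo^L$ as a range of integers, and split it into consecutive intervals $I_z$, in increasing order of $z\in V$. For $z\neq0$, let $|I_z|$ be an integer within $2$ of $2^Lq_0(z)$ that depends only on $d(z)$. Let $I_0$ take the remainder. Each size is off by at most $2|V|$, while $2^Lq_0(z)\ge2^L\alpha^\tau/|V|\ge8|V|/\kappa$. Hence
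\begin{equation}\label{eq:cells}
|I_z|=e^{\pm\kappa}\,2^Lq_0(z).
\end{equation}
Put $\dec(u)=z$ for $u\in I_z$, and let $\val(u)$ be $g\cdot\dec(u)$ clamped to $[0,n]$.

\subsection{Sampling Short Prefixes}

Let $\lambda_k(z)=d(z)-d(z-k)$, so that $q_k(z)/q_0(z)=\alpha^{-\lambda_k(z)}$. We have $|\lambda_k|\le\min\{k,\tau\}$ and $|\lambda_k-\lambda_{k+1}|\le1$. The function $\lambda_k$ is non-increasing for $z\le0$, non-decreasing on $[0,k]$, and non-increasing for $z\ge k$. For a string $\sigma$, define
\[
\mu_k(\sigma)=\min\{\lambda_k(\dec(u)):u\in\zo^L,\ \sigma\preceq u\},\qquad r_k(\sigma)=\alpha^{-\mu_k(\sigma)}.
\]
Thus $r_k(\sigma)$ is the smallest likelihood ratio among the extensions of $\sigma$. The sequence $(r_k)$ is $\theta$-smooth.

\begin{ruled}
${\tt PrefixSample}(c)$ for $c\in\{0,\dots,n\}$
\begin{enumerate}[itemsep=0pt]
\item Let $k$ be the random rounding of $c/g$.
\item Draw $u_0\in\zo^L$ uniformly, and let $z$ be $\dec(u_0)$ shifted cyclically by $k$ within $V$.
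\item Draw $u\in I_z$ uniformly.
\item Draw $G\in\{0,\dots,2\tau\}$ from a rational distribution whose probabilities are within a factor $e^{\pm\kappa}$ of those of the law $\Pr[G\ge i]=\alpha^i$ $(0\le i\le2\tau)$.
\item Return the shortest $\sigma\preceq u$ with $\mu_k(\sigma)\ge\lambda_k(z)-G$.
\end{enumerate}
\end{ruled}

Let $\pi_c$ be the output distribution. Since $\lambda_0=0$, the distribution $\pi_0$ is concentrated on the empty string. Let $\pi'_k$ be the output distribution given $k$, and let $m'_k$ be its profile.

\begin{lemma}\label{lem:profile}
Let $\sigma^-$ be $\sigma$ without its last bit, and read $r_k(\sigma^-)$ as $0$ if $\sigma$ is empty. Then
\[
2^{|\sigma|}\pi'_k(\sigma)=e^{\pm3\kappa}\big(r_k(\sigma)-r_k(\sigma^-)\big)
\qquad\text{and}\qquad
m'_k(\sigma)=e^{\pm3\kappa}\,r_k(\sigma).
\]
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sampler} Part {\it i}]
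By Lemma~\ref{lem:profile}, $(m'_k)$ is $\theta'$-smooth for $\theta'=\theta+6\kappa\le(1-\zeta/2)g\eps_0$. If $g=1$, we are done. Otherwise $g\eps_0\le\zeta$, so $\theta'\le\ln(1+g\eps_0)$. By Lemma~\ref{lem:round}, $(m_c)$ is then $\ln(1+\eps_0)$-smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler} Part {\it ii}]
Condition on $k$. By Lemma~\ref{lem:profile} and \eqref{eq:cells},
\[
\Pr[\dec(U_c)=z]\le e^{4\kappa}q_0(z)\alpha^{-\lambda_k(z)}=e^{4\kappa}q_k(z).
\]
Since $|gk-c|\le g-1$, an error above $a$ requires $|z-k|\ge y$, where $y=(a+2-g)/g$. An integer variable $Z$ with mass proportional to $\alpha^{|i|}$ satisfies $\Pr[|Z|\ge y]\le2\alpha^y/(1+\alpha)\le\alpha^{y-1/2}$ for every real $y$. Conditioning on $|Z|\le\tau$ can only lower this probability. So the error probability is at most $e^{4\kappa}(\alpha^{y-1/2}+n'\alpha^\tau)$.

If $g=1$, then $\alpha^{y-1/2}\le\alpha^{a}$. If $g\ge2$, then $\theta\le\zeta$ and $\alpha^{y-1/2}\le e^{3\zeta/2}\alpha^{a/g}$. The claim follows from $\theta/g\ge(1-\zeta)\eps_0$ and $n'\alpha^\tau\le\xi/2$.
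\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler} Part {\it iii}]
Condition on $k$, and let $u\in\zo^L$ be uniform. Summing Lemma~\ref{lem:profile} over strings longer than $\ell$ gives
\[
\Pr[|\sigma|>\ell]\le e^{3\kappa}\,\E\big[r_k(u)-r_k(u|_\ell)\big].
\]
The expectation is at most the average oscillation of $u\mapsto r_k(u)$ over the $2^\ell$ dyadic intervals of depth $\ell$. This function has three monotone pieces and takes values in $[e^{-\theta k},e^{\theta k}]$, so the oscillations sum to at most $6\sinh(\theta k)$. Hence
\[
\E|\sigma|\le\sum_{\ell\ge0}\min\{1,\ 7\cdot2^{-\ell}\sinh(\theta k)\}.
\]
For $\theta k\le1$ the sum is at most $14\sinh(\theta k)\le17\theta k$. For $\theta k>1$ it is at most $\log(3.5e^{\theta k})+3\le7\theta k$. Finally, $\theta\,\E k=\theta c/g\le\eps_0c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler} Part {\it iv}]
The powers $\alpha^0,\dots,\alpha^{2\tau}$ can be computed to $O(L)$ bits by repeated multiplication. In time $O(\tau)$ they give the endpoints of $I_{-\tau},\dots,I_\tau$ and integer weights for $G$. The alias method \cite{Vose} then samples $G$ in constant time.

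For $u$ to the right of $I_\tau$, $\dec(u)$ takes one division. For $u\in I_0\cup\dots\cup I_\tau$, let $y=1+\max I_\tau-u$. The sizes decay geometrically, so the interval containing $u$ has size $\Omega(\theta y)$. The position of the leading one of $y$ and the next $\lceil\log(1/\theta)\rceil$ bits determine $y$ up to a factor $1+\theta$. They therefore confine $u$ to $O(1)$ intervals. We tabulate the first of these intervals for each of the $O(L/\theta)$ possibilities, by a single scan. The left side is symmetric. So $\dec$ takes constant time, using $O(L/\zeta)$ stored numbers of $O(L)$ bits.

The extensions of $\sigma$ decode to an interval of $V$. On that interval, $\lambda_k$ attains its minimum at an endpoint or at $0$. So $\mu_k(\sigma)$ takes constant time, and Step 5 takes time $O(1+|\sigma|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Fix $u\in I_z$ with $\sigma\preceq u$. By two uses of \eqref{eq:cells}, Steps 2 and 3 choose $u$ with probability $e^{\pm2\kappa}2^{-L}\alpha^{-\lambda_k(z)}$. Step 5 then returns $\sigma$ exactly when
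\[
\lambda_k(z)-\mu_k(\sigma)\le G<\lambda_k(z)-\mu_k(\sigma^-),
\]
with no upper limit if $\sigma$ is empty. Both limits lie in $[0,2\tau]$, so this event has probability $e^{\pm\kappa}\alpha^{\lambda_k(z)}(r_k(\sigma)-r_k(\sigma^-))$. Multiply, and sum over the $2^{L-|\sigma|}$ choices of $u$, to get the first formula. The second follows by telescoping, since all terms are nonnegative.
\end{proof}

\section{Compact Representations with the Laplace Constants}\label{sec:compact}

\subsection{The Family of Histograms}

Let $s$ be a sufficiently large power of two with $s^2\ge L^3$. Let $Q$ be a power of two in $[s^{7/6},2s^{7/6}]$. The key $H$ consists of the following functions, drawn independently using Lemma~\ref{lem:hash}:
\begin{itemize}[itemsep=0pt]
\item a pairwise independent \emph{fingerprint} $\varphi:\cX\to\Phi$, where $\Phi=\zo^{L+6\log s}$;
\item $20$-wise independent functions $\grp:\Phi\to\{1,\dots,s\}$ and $\cell:\Phi\to\{1,\dots,Q\}$;
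\item for each $b\le Q$, $20$-wise independent functions $P_b:\Phi\to\{0,\dots,4s-1\}^{20}$ and $M_b:\Phi\to\zo^L$.
\end{itemize}
An element $x$ has \emph{group} $a=\grp(\varphi(x))$ and \emph{cell} $b=\cell(\varphi(x))$. Its \emph{offsets} are $(p_1(x),\dots,p_{20}(x))=P_b(\varphi(x))$, and its \emph{mask} is $M_b(\varphi(x))$. The table $T$ consists of arrays $T_{a,1},\dots,T_{a,20}$ of $5s$ bits for each group $a$. We define
\[
u_x[i]=M_b(\varphi(x))[i]\ \oplus\ \bigoplus_{j=1}^{20}T_{a,j}[p_j(x)+i]\qquad(1\le i\le L).
\]
So $u_x$ is the XOR of a mask and $20$ substrings of $T$, and it can be computed in time $O(1)$. The key has $O(w+s^{7/6}(L+\log s))=O(w+s^2)$ bits, and the table has $100s^2$ bits.

Given lengths $\ell$, call $x$ \emph{active} if $\ell_x>0$. An \emph{equation} is a pair $(x,i)$ with $1\le i\le\ell_x$. It \emph{touches} the $20$ table positions in the formula for $u_x[i]$. A nonempty set of equations is \emph{stuck} if no position is touched by exactly one of them. Let $\Good(H)$ consist of the vectors $\ell$ such that:
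\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the lengths in each group sum to at most $s$;
\item no $20$ active elements share both a group and a cell;
\item there is no stuck set.
\end{enumerate}
These conditions do not involve the masks. Condition (c) implies that active elements have distinct fingerprints, since otherwise some $\{(x,1),(y,1)\}$ is stuck.

\begin{lemma}\label{lem:store}
The construction has the following properties:
\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item It is a store. For prefixes of total length at most $s^2$, Steps 2 and 3 of ${\tt Attempt}$ take time $O(s^2)$.
\item For every fixed $\ell$ with $\sum_x\ell_x\le s^2/2$, we have $\Pr[\ell\notin\Good(H)]=O(s^{-7/6})$.
\item For every prefix sampler, all $c$ and $x$, and every $Y\subseteq\zo^L$,
\[
\Pr[{\tt Attempt}(c)\text{ succeeds and }u_x\in Y]\le\Pr[U_{c_x}\in Y]+2^{-L}.
\]
\end{enumerate}
\end{lemma}

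The additive term in Part {\it iii} can be far smaller than the failure probability in Part {\it ii}. This is the purpose of the masks, and it will permit a union bound over $\cX$.

\begin{proof}[Proof of {\it i}]
Conditions (a)--(c) are preserved when a length decreases. Conditions (a) and (b) are checked by radix sort. For (c), repeatedly remove an equation that is the only remaining one touching some position, and call that position its pivot. This removes all equations if and only if there is no stuck set. With incidence lists and a counter for each position, it takes time $O(s^2)$.

Now fill $T$ with uniform bits. Visit the equations in reverse order of removal, setting each pivot so that its equation holds. No previously visited equation touches this pivot. So for any prefixes of these lengths, each setting of the non-pivot bits extends to exactly one solution. This shows that the result is a uniform solution, and also that the strings $u_x|_{\ell_x}$ are jointly uniform for uniform $T$.
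\end{proof}

\begin{proof}[Proof of {\it ii}]
There are at most $s^2$ active elements. Their fingerprints are distinct except with probability $s^4/|\Phi|\le s^{-2}$. Fix distinct fingerprints.

The total length in a group, divided by $L$, is a sum of $20$-wise independent variables in $[0,1]$ with mean at most $t=s/(2L)$, and $t\ge s^{1/3}/2$. By Lemma~\ref{lem:BR}, (a) fails with probability $s\cdot O(t^{-10})=O(s^{-7/3})$. Given (a), condition (b) fails with probability at most $s\cdot s^{20}Q^{-19}\le s^{-7/6}$. Fix $\grp$ and $\cell$ satisfying (a) and (b). Within any one group, the offsets $p_j(x)$ of the active elements are now independent and uniform.

Different groups use different arrays, so it is enough to consider a stuck set $Z$ within one group. From $Z$ we extract a short witness. Keep a list of equations $(x,i_x)\in Z$ with distinct elements $x$, starting from any one equation. Call an offset of a listed element \emph{fresh} if it appears in no relation recorded so far. In each step, take the first fresh offset $p_j(x)$ in a fixed order. Since $Z$ is stuck, it contains an equation $(y,i)\ne(x,i_x)$ with
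\begin{equation}\label{eq:relation}
p_j(y)+i=p_j(x)+i_x,
\end{equation}
and necessarily $y\neq x$. Record this relation. If $y$ is not yet listed, add $(y,i)$ to the list and call the step \emph{new}. Otherwise call it \emph{old}. Stop after $r=4\log s$ new steps or $10$ old steps, whichever comes first. There are initially $20$ fresh offsets. A new step increases their number, and an old step decreases it by at most $2$. So a fresh offset is always available.

A witness is determined by its first equation, the sequence of step types, and the pair $(y,i)$ used in each step. There are at most $s$ choices for the first equation and for each new step, and at most $rL$ for each old step. Each relation \eqref{eq:relation} contains an offset that appears in no earlier relation. So a given witness with $e$ new and $f$ old steps is satisfied with probability at most $(4s)^{-e-f}$. Put $\rho=rL/(2s)=O(s^{-1/3}\log s)$, which is at most $1/2$ for large $s$. Summing over the pairs $(e,f)$ at which the process can stop, the group contains a stuck set with probability at most
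\[
s\sum_{(e,f)}\frac{2^{e+f}s^e(rL)^f}{(4s)^{e+f}}
=s\sum_{(e,f)}2^{-e}\rho^f\le s\,(2\cdot2^{-r}+2\rho^{10}).
\]
The sum of this bound over the $s$ groups is $O(s^{-4/3}\log^{10}s)=O(s^{-7/6})$.
\end{proof}

\begin{proof}[Proof of {\it iii}]
Say that $x$ \emph{collides} if $\varphi(x)=\varphi(y)$ for an active $y\ne x$. The prefixes are independent of $\varphi$, and success requires at most $s^2$ active elements. So success with a collision has probability at most $s^2/|\Phi|\le2^{-L}$.

Fix the prefixes $(\sigma_y)$ and all of $H$ except the functions $M_b$, so that the lengths are good and $x$ does not collide. Fix $u\in\zo^L$. We claim that for random $M_b$ and an unconditioned uniform $T$,
\begin{equation}\label{eq:masks}
\Pr[u_x=u\text{ and }\sigma_y\preceq u_y\text{ for all }y\ne x]=2^{-L-\sum_{y\ne x}|\sigma_y|}.
\end{equation}
First condition on the masks and on the arrays of the group of $x$. By Part {\it i}, the constrained bits of the elements in other groups are jointly uniform. It remains to treat $x$ and the active elements of its group. They have distinct fingerprints, and by (b) at most $20$ of them lie in any cell. So their masks are jointly uniform, and hence so are their strings $u_y$, whatever the arrays contain. This proves \eqref{eq:masks}.

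Step 3 of ${\tt Attempt}$ conditions $T$ on an event that has probability $2^{-\sum_y|\sigma_y|}$ for every choice of masks. By \eqref{eq:masks}, it produces $u_x=u$ with probability $2^{|\sigma_x|-L}$ for each $u\succeq\sigma_x$. So, in the absence of failure and collision, $u_x$ is a uniform extension of $\sigma_x$. Averaging over the fixed choices, these executions contribute at most $\Pr[U_{c_x}\in Y]$.
\end{proof}

\subsection{The Algorithm}

For $\eta,\beta\in(0,1]$, write
\[
\zeta=\frac{\eta}{20}\qquad\text{and}\qquad a_\eta(\beta)=\left\lceil\frac{2+\eta}{\eps}\ln\frac{1+\eta}{\beta}\right\rceil.
\]

\begin{ruled}
${\tt FineHistogram}_{\eps,\eta,\gamma,\xi}(D)$ for $D\in\cX^n$, where $\eps,\eta\in(0,1]$ and $\gamma,\xi\in(0,1/2]$
\begin{enumerate}[itemsep=0pt]
\item Prepare the sampler of Theorem~\ref{thm:sampler} with parameters $\eps_0=(1-2\zeta)\eps/2$, $\zeta$ and $\xi$.
\item Let $S=\eps n+\log^3(1/\xi)+\eta^{-3}$. Choose a sufficiently large power of two $s=\Theta(\sqrt S)$ with $s^2\ge136\eps_0n$, $s^2\ge L^3$ and $s\ge2/\zeta$.
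\item Run ${\tt Repeat}_{1/s,\gamma}(D)$ with this sampler and the store above.
\item Release the result and the tables for $\val$. They represent the histogram $B_x=\val(u_x(H,T))$. The result $\bot$ represents the all-zero histogram.
\end{enumerate}
\end{ruled}

Step 2 is possible because $L^3=O(S)$.

\begin{proposition}\label{prop:fine}
${\tt FineHistogram}$ has the following properties:
\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item It is $((1-\zeta)\eps,0)$-differentially private.
\item It releases $\bot$ with probability at most $2\gamma$. For all $x$ and $\beta\in(0,1]$,
\[
\Pr[\text{the result is not $\bot$ and }|B_x-c_x|>a_\eta(\beta)]\le(1-8\zeta)\beta+3\xi.
\]
\item The output has $O(S+w)$ bits, a count is evaluated in time $O(1)$, and the strict running time is $O\big((n+S)(1+\log(1/\gamma)/\log(2+S))\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of {\it i}]
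We check that ${\tt Attempt}$ is $(1/s)$-reliable. Fix $x$. By Theorem~\ref{thm:sampler}, the sum $\sum_{y\ne x}|\sigma_y|$ has mean at most $17\eps_0n\le s^2/8$. Its terms are independent and lie in $[0,L]$, so its variance is at most $Ls^2/8$. By Chebyshev's inequality, it exceeds $s^2/4$ with probability at most $8L/s^2=O(s^{-4/3})$. Otherwise the total length is at most $s^2/4+L\le s^2/2$, whatever the length for $x$. By Lemma~\ref{lem:store}, the failure probability is $O(s^{-7/6})$, which is at most $1/s$ for large $s$.

Lemma~\ref{lem:repeat} now gives the privacy parameter $2\eps_0(1+2/s)\le(1-2\zeta)(1+\zeta)\eps\le(1-\zeta)\eps$.
\end{proof}

\begin{proof}[Proof of {\it ii}]
The bound on $\bot$ is in Lemma~\ref{lem:repeat}. Let $a=a_\eta(\beta)$, and note that $(1-1/s)^{-1}\le e^\zeta$. By Lemma~\ref{lem:repeat}, Lemma~\ref{lem:store} Part {\it iii} and Theorem~\ref{thm:sampler} Part {\it ii}, the displayed probability is at most
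\[
e^\zeta\big(e^{2\zeta}e^{-(1-\zeta)\eps_0a}+2\xi\big)\le e^{3\zeta}e^{-(1-3\zeta)\eps a/2}+3\xi.
\]
Since $\zeta\le1/20$, we have $(1-3\zeta)(1+10\zeta)\ge1$ and $e^{3\zeta}\le1+4\zeta$. So the first term is at most $\beta(1+4\zeta)/(1+20\zeta)\le(1-8\zeta)\beta$.
\end{proof}

\begin{proof}[Proof of {\it iii}]
The store has $O(S+w)$ bits. So do the tables for $\val$, because $L^2/\zeta\le L^3+\zeta^{-3}$. In each attempt we stop sampling and fail as soon as the total length exceeds $s^2$. This does not change the output distribution, because (a) is then violated. So an attempt takes time $O(n+s^2)$. There are $O(1+\log(1/\gamma)/\log s)$ attempts.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\eps,\eta,\beta_0\in(0,1]$ and $S=\eps n+\log^3(|\cX|/\beta_0)+\eta^{-3}$. There is an $(\eps,0)$-differentially private histogram algorithm with the following properties, where all hidden constants are absolute:
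\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item For every $\beta\in[\beta_0,1]$, it has $(a_\eta(\beta),\beta)$-per-query accuracy and $(a_\eta(\beta/|\cX|),\beta)$-simultaneous accuracy.
\item The output has $O(S+w)$ bits, a count is evaluated in time $O(1)$, and the strict running time is $O\big((n+S)(1+\log(1/\beta_0)/\log(2+S))\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:fine} with $\gamma=\zeta\beta_0$ and $\xi=\gamma/|\cX|$. The simultaneous bound fails with probability at most
\[
2\gamma+|\cX|\big((1-8\zeta)\beta/|\cX|+3\xi\big)=(1-8\zeta)\beta+5\zeta\beta_0\le\beta.
\]
The per-query bound follows in the same way without the union bound. For the running time, use $\log(1/\zeta)=O(\log(2+S))$.
\end{proof}

\section{Improving the Size and Running Time}\label{sec:improve}

Theorem~\ref{thm:sharp} pays for small failure probabilities twice: by the term $\log^3(|\cX|/\beta_0)$, and by repeated attempts. We remove both costs. The fine histogram will be responsible only for failure probabilities above $1/\mathrm{poly}(\eps n)$. Below that level an additive error of $O(\log(2+\eps n)/\eps)$ is affordable, and a simpler structure suffices.

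\subsection{Coarse Histograms}

\begin{theorem}\label{thm:coarse}
Let $\eps_1,\beta_*\in(0,1]$. There is an algorithm ${\tt CoarseHistogram}$ such that:
\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item It is $(\eps_1,0)$-differentially private.
\item For every $\beta\in[\beta_*,1]$, it has $(O(\log((2+\eps_1n)/\beta)/\eps_1),\beta)$-per-query accuracy.
\item The output has $O(\eps_1n+w)$ bits, a count is evaluated in time $O(1)$, and the strict running time is $O(n)$.
\end{enumerate}
\end{theorem}

We hide the heavy bins in a list padded to a fixed length, as in the blanket technique of \cite{KLW}. A bin with noisy count $v$, in units of about $1/\eps_1$, is named by at most $v$ bits of a hash value. To search names of different lengths in constant time, we discard the shortest ones and index the rest by prefixes of a common length. The index is the dictionary of Fredman, Koml\'os and Szemer\'edi \cite{FKS}, in the following form, which is proved in Appendix~\ref{sec:dict}.

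\begin{lemma}\label{lem:dict}
Let $N$ be a power of two and let $b,\log N=O(w)$. There is a procedure that takes $J\le N$ keys of $b$ bits and cleared scratch space of $O(N)$ words, and runs in strict time $O(1+J)$. It either fails and leaves the space cleared, or builds a dictionary of $O(N\log N+Jb)$ bits that returns the index of a given key, or reports its absence, in time $O(1)$. It always fails if two keys are equal. Otherwise it fails with probability at most $6/N$.
\end{lemma}

The notation of this subsection is independent of Section~\ref{sec:count}. Let $g=\lceil14/\eps_1\rceil$ and $n'=\lceil n/g\rceil$. If $n'$ is below an absolute constant, the all-zero histogram proves the theorem, so assume that $n'$ is large. For a large absolute constant $C_1$, put
\[
b_0=\lceil\log n'\rceil,\quad K=\lfloor n'/b_0\rfloor+1,\quad t(\beta)=\lceil\log(C_1n'^2/\beta)\rceil,\quad\omega=8\min\{n',t(\beta_*)\}.
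\]
Let $N$ be the least power of two that is at least $2n'/b_0$. Let $\psi:\cX\to\zo^\omega$ be pairwise independent. Note that $\omega=O(w)$.

For $x\in\cX$ and $0\le k\le n'$, a \textbf{record} $(v,f)$ for $(x,k)$ is drawn in two steps.
\begin{itemize}[itemsep=0pt]
\item Draw the value $v\in\{-\omega,\dots,n'+\omega\}$ with probability proportional to $2^{-\min\{|v-k|,\omega\}}$.
\item Draw the name $f$ from the strings of length $\len(v)=\min\{\max\{v,0\},\omega\}$. The \emph{true name} $\psi(x)|_{\len(v)}$ has weight $4^{\min\{k,\omega\}}$, and every other string has weight $1$.
\end{itemize}
For $k=0$ this distribution does not depend on $x$, and we call the record \emph{blank}. Call $x$ \emph{heavy} if $c_x>gb_0$. There are at most $K-1$ heavy elements.

\begin{ruled}
${\tt CoarseHistogram}_{\eps_1,\beta_*}(D)$ for $D\in\cX^n$
\begin{enumerate}[itemsep=0pt]
\item Draw $\psi$. For each heavy $x$, let $k_x$ be the random rounding of $c_x/g-b_0$, and draw a record for $(x,k_x)$.
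\item Add blank records until there are $K$ records, and shuffle them uniformly.
\item For $b=b_0,2b_0,3b_0,\dots$ up to $\omega$, consider the records whose names have length at least $b$. If these names have total length at most $2n'$, apply Lemma~\ref{lem:dict} to their first $b$ bits. Stop at the first success.
\item Release $\psi$, $b$, those records and the dictionary. If no $b$ succeeds, release the all-zero histogram.
\end{enumerate}
To evaluate the count $A_x$, look up $\psi(x)|_b$. If this finds a record $(v,f)$ with $f\preceq\psi(x)$, let $A_x=\min\{gv,n\}$. Otherwise let $A_x=0$.
\end{ruled}

\begin{proof}[Proof of Theorem~\ref{thm:coarse} Part {\it i}]
Fix $\psi$. The normalizing constant for $v$ does not depend on $k$. So changing $k$ by one changes the probability of $v$ by a factor of at most $2$, and that of $f$ given $v$ by a factor of at most $4$. Assign a blank record to each $x$ that is not heavy. By Lemma~\ref{lem:round}, applied to the count $\max\{c_x-gb_0,0\}$, the law of the record of $x$ is $\ln(1+7/g)$-smooth in $c_x$. This parameter is at most $\eps_1/2$.

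For neighbors $D$ and $D'$, at most $K$ elements are heavy in either dataset. In both executions we may regard the list, before shuffling, as one record for each of these elements followed by blanks. The records are independent, and at most two of their laws change. So the shuffled list is $(\eps_1,0)$-differentially private. Steps 3 and 4 are post-processing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse} Part {\it ii}]
Fix $x$, and let $t=t(\beta)\ge b_0$. We show that $|A_x-c_x|\le10gt$ except with probability $\beta$. This is trivial if $t\ge n'$, so we may assume that $8t\le\omega$. Put $k_y=0$ for elements $y$ that are not heavy. Then
\begin{equation}\label{eq:k}
0\le c_y-gk_y\le g(b_0+1)\le2gt\quad\text{for all $y$, and hence}\quad\sum_yk_y\le n'.
\end{equation}
Consider three events:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Every record has $|v-k|\le t$, where $k$ is the parameter it was drawn with.
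\item Every record with $k>2t$ and $|v-k|\le t$ carries its true name.
\item The strings $\psi(y)|_t$ are distinct as $y$ ranges over $x$ and the heavy elements.
\end{enumerate}
There are $O(n')$ possible values, so (1) fails with probability $O(Kn'2^{-t})$. A record as in (2) has a false name with probability at most $2^{\len(v)-2\min\{k,\omega\}}$. This is at most $2^{t-k}$ if $k\le\omega$, and at most $2^{-\omega}$ otherwise. So (2) fails with probability at most $K2^{-t}$. Event (3) fails with probability at most $K^22^{-t}$.

Assume all three events. A record whose name is longer than $3t$ has $k>2t$. So it belongs to a heavy element and carries its true name. These names have distinct $t$-bit prefixes, and their total length is at most $\sum_y\frac32k_y\le2n'$. Hence each multiple $b$ of $b_0$ in $(3t,7t]$ succeeds, if it is reached, with probability at least $1-6/N$. There are at least $3t/b_0$ such multiples, and $(N/6)^3\ge2^{b_0}$ for large $n'$. So, except with probability $2^{-t}$, Step 3 succeeds at some $b\le7t$. Assume this too. The total probability of the excluded events is $O(n'^22^{-t})$, which is at most $\beta$ for large $C_1$.

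Suppose that $k_x>8t$. Then the record of $x$ carries its true name, which is longer than $7t$. So it is released, and the lookup finds it because the keys of the dictionary are distinct. By (1) and \eqref{eq:k}, the error is at most $3gt$.

Suppose instead that $k_x\le8t$, so that $c_x\le10gt$. Let $(v,f)$ be any record with $f\preceq\psi(x)$. If $|f|\le3t$, then $v\le3t$, since $3t<\omega$. If $|f|>3t$, then $f$ is a true name, so by (3) this is the record of $x$, and $v\le9t$. Thus $0\le A_x\le9gt$, and the error is at most $10gt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse} Part {\it iii}]
The laws of $v$ for different $k$ are cyclic shifts of one another. So one table of $O(n')$ cumulative integer weights, each of $O(w)$ bits, lets us draw a value by binary search in time $O(b_0)$. A name is a mixture of the true name and a uniform string, so it takes time $O(1)$. Steps 1 and 2 therefore take time $O(n)$.

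Sort the records by name length with counting sort, and compute the partial sums of the lengths. Lemma~\ref{lem:dict} is applied at level $b$ to at most $2n'/b\le N$ keys. So Step 3 takes time
\[
O(n')+\sum_{i\le\omega/b_0}O\left(1+\frac{n'}{ib_0}\right)=O\left(n'+\frac{n'\log\omega}{b_0}\right)=O(n').
\]
The released names are concatenated into at most $2n'$ bits. Each of the at most $2n'/b$ released records needs $O(b_0)$ further bits for its value and a pointer to its name. The dictionary has $O(n')$ bits, and $\psi$ has $O(w)$ bits. Since names have $O(w)$ bits, evaluation takes constant time.
\end{proof}

\subsection{Combining the Two Histograms}

\begin{theorem}\label{thm:main}
Fix $\eta\in(0,1]$ and an integer $C\ge1$. For every finite $\cX$, every $n$ and all $\eps,\beta_0\in(0,1]$, there is a histogram algorithm with the following properties, where the hidden constants depend only on $\eta$ and $C$:
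\begin{enumerate}[label=\roman*.,itemsep=0pt]
\item It is $(\eps,0)$-differentially private.
\item For every $\beta\in[(2+\eps n)^{-C},1]$, it has $(a,\beta)$-per-query accuracy for $a=\big\lceil\frac{2+\eta}{\eps}\ln\frac{1+\eta}{\beta}\big\rceil$.
\item For every $\beta\in[\beta_0/|\cX|,1]$, it has $(O(\log(2/\beta)/\eps),\beta)$-per-query accuracy.
\item For every $\beta\in[\beta_0,1]$, it has $(O(\log(2|\cX|/\beta)/\eps),\beta)$-simultaneous accuracy.
\item The output has $O(\eps n+w)$ bits, the strict running time is $O(n)$, and every count is evaluated in worst-case time $O(1)$.
\end{enumerate}
\end{theorem}

Let $\beta_1=(2+\eps n)^{-C}$, $\zeta=\eta/20$ and $\gamma=\zeta\beta_1$.

\begin{ruled}
${\tt SuccinctHistogram}(D)$ for $D\in\cX^n$
\begin{enumerate}[itemsep=0pt]
\item Let $A={\tt CoarseHistogram}_{\eps_1,\beta_*}(D)$ with $\eps_1=\zeta\eps$ and $\beta_*=\min\{\gamma,\beta_0/|\cX|\}$.
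\item Let $B={\tt FineHistogram}_{\eps,\eta,\gamma,\gamma}(D)$.
\item Let $\Delta=O(\log(2+\eps n)/\eps)$ be the integer error bound for $A$ at failure probability $\gamma$.
\item Release $(A,B,\Delta)$. The count $h_x$ is $B_x$ clamped to $[A_x-\Delta,A_x+\Delta]$.
\end{enumerate}
\end{ruled}

\begin{proof}[Proof of {\it i}]
The two privacy parameters are $\zeta\eps$ and $(1-\zeta)\eps$, and $\Delta$ does not depend on the data.
\end{proof}
\begin{proof}[Proof of {\it ii}]
Except with probability $\gamma$, the clamping interval contains $c_x$. In that case $|h_x-c_x|\le|B_x-c_x|$. By Proposition~\ref{prop:fine}, the error exceeds $a_\eta(\beta)$ with probability at most $(1-8\zeta)\beta+6\gamma$. This is at most $\beta$ when $\beta\ge\beta_1$.
\end{proof}
\begin{proof}[Proof of {\it iii}--{\it iv}]
For $\beta\ge\beta_1$, use Part {\it ii}. For $\beta<\beta_1$ we have $\log(2+\eps n)\le\log(1/\beta)$. Since $|h_x-A_x|\le\Delta$ always holds, Theorem~\ref{thm:coarse} bounds the error by $\Delta+O(\log((2+\eps n)/\beta)/\eps)=O(\log(1/\beta)/\eps)$, except with probability $\beta$. Part {\it iv} follows from Part {\it iii} at $\beta/|\cX|$ and a union bound.
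\end{proof}
\begin{proof}[Proof of {\it v}]
In Proposition~\ref{prop:fine} we now have $S=\Theta(1+\eps n)$ and $\log(1/\gamma)=O(\log(2+S))$. So both histograms meet the stated bounds.
\end{proof}

We have not determined the best leading constant for the simultaneous error of a structure with these size and time bounds when $\eps n$ is much smaller than $\log^3|\cX|$.

\section{Lower Bound}\label{sec:lower}

For completeness, we show that the size in Theorem~\ref{thm:main} is optimal. The proof is the usual one for random access codes \cite{ANTV}, and it does not use privacy.

\begin{theorem}\label{thm:lower}
Let $a\ge0$ be an integer. If a histogram algorithm on $\cX^n$ has $(a,1/4)$-per-query accuracy and outputs $S$ bits, then
\[
S\ge\frac16\min\left\{|\cX|-1,\ \left\lfloor\frac{n}{2a+1}\right\rfloor\right\}.
\]
\end{theorem}
\begin{proof}
Let $k$ be the minimum above, and fix distinct $x_0,\dots,x_k\in\cX$. For a uniform $Y\in\zo^k$, form a dataset with $(2a+1)Y_i$ copies of $x_i$ for each $i\ge1$, and with all other rows equal to $x_0$. Let $O$ be the output. Testing whether $h_{x_i}>a$ recovers $Y_i$ with probability at least $3/4$. By Fano's inequality, the mutual information $I(Y_i;O)$ is at least $1-H_2(1/4)>1/6$, where $H_2$ is the binary entropy. The $Y_i$ are independent, so $S\ge I(Y;O)\ge\sum_iI(Y_i;O)\ge k/6$.
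\end{proof}

Thus, when $|\cX|>\eps n$, per-query error $O(1/\eps)$ requires $\Omega(\eps n)-O(1)$ bits. The $O(1+\eps n/w)$ words of Theorem~\ref{thm:main} match this bound.

\appendix
\section{Building a Dictionary in Strict Linear Time}\label{sec:dict}

High-probability versions of the dictionary of \cite{FKS} are known \cite{DGMP}. We need a failure probability that is small in terms of $N$ even when there are few keys, and this follows from two variance bounds.

\begin{proof}[Proof of Lemma~\ref{lem:dict}]
Assume that $J\ge1$. Hash the keys into $N$ buckets with a $4$-wise independent function. Let $Y$ be the number of pairs of keys that share a bucket, and fail if $Y>J$. For each bucket with $j\ge2$ keys, allocate a table whose size is a power of two in $[j^2,2j^2)$. Draw pairwise independent functions into this table until one is injective on the bucket, charging $j$ for each draw. Fail if the total charge would exceed $3J$.

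Since $j^2\le4\binom j2$ for $j\geq2$, the tables have at most $8Y\le8J$ entries in total. The time, including the clearing of used entries, is $O(J)$. The size and lookup bounds follow from Lemma~\ref{lem:hash}. Equal keys are never separated, so they cause failure.

Now let the keys be distinct. The events that two given keys share a bucket are pairwise independent, so $\mathrm{Var}\,Y\le\E Y\le J^2/(2N)\le J/2$. By Chebyshev's inequality, $\Pr[Y>J]\le2/N$. Given the buckets, each draw succeeds with probability at least $1/2$. So the total charge, if never cut off, has mean at most $2J$ and variance at most $2\sum j^2\le8Y$, where the sum is over buckets with $j\ge2$. It exceeds $3J$ with probability at most $8\,\E Y/J^2\le4/N$.
\end{proof}

\end{document}
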